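\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FnD}{\mathcal{F}^{(r)}(n,\Delta)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\emb}{emb}

\title{Asymptotically optimal spanning universal hypergraphs for bounded and unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

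\begin{abstract}
We study the least number of edges in an $r$-uniform hypergraph on exactly $n$ vertices that contains all $n$-vertex $r$-uniform hypergraphs of maximum degree at most $\Delta$. For fixed $r\ge3$ we show that this number is $(1+o(1))(\ee/n)^{r/\Delta}\binom nr$ whenever $\Delta>r$, where $\Delta$ may depend on $n$ in an arbitrary way. The same formula holds for graphs when $\Delta\ge4$. Earlier work determined the order of magnitude for fixed $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

We refer to $r$-uniform hypergraphs as $r$-graphs, and write $\FnD$ for the class of $r$-graphs that have at most $n$ vertices, each lying in at most $\Delta$ edges. An $r$-graph is \emph{$\FnD$-universal} if all members of this class embed into it. Let $u_r(n,\Delta)$ be the least number of edges of such an $r$-graph on exactly $n$ vertices, and let $u^*_r(n,\Delta)\le u_r(n,\Delta)$ be the least number when any number of vertices is allowed. Our aim is an asymptotic formula for $u_r(n,\Delta)$ that is valid both for fixed and for growing $\Delta$.

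For graphs the question goes back to Alon, Capalbo, Kohayakawa, R\"odl, Ruci\'nski and Szemer\'edi~\cite{ACKRRS}. For fixed $\Delta$, Alon and Capalbo~\cite{AC07,AC08} proved that $u_2^*(n,\Delta)$ has order $n^{2-2/\Delta}$ and that $u_2(n,\Delta)$ is larger by at most a polylogarithmic factor. Parczyk and Person~\cite{PP} took up the hypergraph problem and gave the lower bound $\Omega(n^{r-r/\Delta})$. Hetterich, Parczyk and Person~\cite{HPP} matched it on $O(n)$ vertices if $r$ is even, $r\mid\Delta$ or $\Delta=2$, and Nenadov~\cite{Nen} came within a polylogarithmic factor for all $r$ and $\Delta$. Very recently Chen, Hou and Liu settled a conjecture from~\cite{ADJMNS} on graphs of bounded density, together with its hypergraph version. Their result contains the following.

\begin{theorem}[Chen, Hou and Liu~\cite{CHL}]\label{thm:CHL}
For all integers $r\ge2$ and $\Delta>r/(r-1)$ there is $C=C(r,\Delta)$ such that $u_r(n,\Delta)\le Cn^{r-r/\Delta}$ for all $n$.
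\end{theorem}

Table~\ref{tab:known} lists these upper bounds. In all of them $\Delta$ is fixed and the implied constant depends on it.

\begin{table}[ht]
\caption{Earlier $\FnD$-universal hypergraphs for fixed $r\ge3$ and $\Delta\ge2$.}\label{tab:known}
\begin{tabular}{|l|l|l|l|}
\hline
Vertices & Edges & Condition & Source\\
\hline
$O(n)$ & $O(n^{r-r/\Delta})$ & $2\mid r$, $r\mid\Delta$ or $\Delta=2$ & \cite{HPP}\\
$n$ & $O(n^{r-r/\Delta}\ln^{2r/\Delta}n)$ & $2\mid r$ or $r\mid\Delta$ & \cite{HPP}\\
$O(n)$ & $O(n^{r-r/\Delta}\ln^{r/\Delta}n)$ & none & \cite{Nen}\\
$n$ & $O(n^{r-r/\Delta})$ & none & \cite{CHL}\\
\hline
\end{tabular}
\end{table}

\subsection{New results}
Our main theorem removes the assumption that the degree is bounded, and it determines the leading constant.

\begin{theorem}\label{thm:main}
Fix $r\ge2$. As $n\to\infty$, uniformly over all integers $\Delta\ge\max\{r+1,4\}$,
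\[
u_r(n,\Delta)=(1+o(1))\left(\frac{\ee}{n}\right)^{r/\Delta}\binom nr .
\]
\end{theorem}

Only finitely many degrees are excluded for each $r$. Combined with Theorem~\ref{thm:CHL} and the lower bound from~\cite{PP}, this gives $u_r(n,\Delta)=\Theta(n^{r-r/\Delta})$ for all $r\ge3$ and $\Delta\ge2$, with constants that depend on $r$ alone. We know of no earlier bound with constants independent of $\Delta$. For large degrees we prove a quantitative estimate, which also shows that additional vertices do not help.

\begin{theorem}\label{thm:large}
For every $r\ge2$ there is $\Delta_0$ such that, whenever $\Delta_0\le\Delta\le n^{1/1000}$,
\[
\left(\frac1{\Delta n}\right)^{r/\Delta}\binom nr\le u_r^*(n,\Delta)\le u_r(n,\Delta)\le\left(\frac{\Delta^{20}}{n}\right)^{r/\Delta}\binom nr .
\]
\end{theorem}

For example, if $\Delta\sim c\ln n$, then the optimal edge density tends to $\ee^{-r/c}$. If $\ln n\ll\Delta\le n^{o(1)}$, then the largest number of edges that can be deleted from the complete $r$-graph on $n$ vertices while keeping it universal is $(1+o(1))\frac{r\ln n}{\Delta}\binom nr$.

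The upper bound of Theorem~\ref{thm:main} extends to most of the excluded degrees, and to all $\Delta\ge2$ if $r\ge7$.

\begin{theorem}\label{thm:small}
If $r,\Delta\ge2$ are fixed and $r-r/\Delta>3$, then $u_r(n,\Delta)\le(1+o(1))(\ee/n)^{r/\Delta}\binom nr$.
\end{theorem}

We do not determine the leading constant for $\Delta\le r$ or for $(r,\Delta)=(2,3)$. Also, unlike the constructions in Table~\ref{tab:known}, ours are not explicit.

The density $(\ee/n)^{r/\Delta}$ is where a random $r$-graph starts to contain, in expectation, a labelled copy of a given spanning $\Delta$-regular $r$-graph. Zhukovskii~\cite{Zhu} showed for $r=2$ that it is the sharp threshold for containing a single regular graph, under hypotheses on the edge boundaries and automorphisms of its subgraphs. A random $r$-graph of this density is far from universal, since it contains only $O(1)$ copies of any fixed $\Delta$-regular $r$-graph on average. We show that a negligible number of further edges makes it universal. Randomly planted small hypergraphs deal with small dense subgraphs. Extra edges inside the classes of a vertex partition reward short cycles, and this pays for automorphisms.

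\subsection{Organization of the paper}
Section~\ref{sec:almost} reduces the task to embedding all but a few vertices, and gives the probabilistic tool for doing so. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}. Section~\ref{sec:fixed} treats fixed degrees and proves Theorem~\ref{thm:small}, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Implied constants depend only on $r$ in Section~\ref{sec:large}, and on all fixed parameters afterwards.

\section{Almost universal hypergraphs}\label{sec:almost}

Two vertices are \emph{adjacent} if they share an edge. Neighbours, distances and connectivity refer to this relation. We obtain $H-T$ from $H$ by deleting the vertex set $T$ and all edges that meet it. Members of $\FnD$ are padded with isolated vertices when convenient. At most $n^{\Delta n}$ of them have vertex set $[n]$. We will use that $n(n-1)\cdots(n-k+1)\ge(n/\ee)^k$ for $0\le k\le n$.

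\begin{definition}
Given $\Delta$, an $r$-graph $G$ on $n$ vertices is \emph{$t$-almost universal} if every $H\in\FnD$ has a set $T$ of at most $t$ vertices such that $H-T$ embeds into $G$.
\end{definition}

As in~\cite{ADJMNS}, exceptional vertices can be put on vertices of full degree. A swap keeps the total number of vertices equal to $n$.

\begin{lemma}\label{lem:hubs}
Let $t$ be a positive integer and $s=r\Delta t\le n/2$. If $G$ is $t$-almost universal on $n-s$ vertices, then $u_r(n,\Delta)\le e(G)+sn^{r-1}$.
\end{lemma}

\begin{proof}
Add to $G$ a set of $s$ new vertices and all $r$-sets that meet it. Let $H\in\FnD$ have $n$ vertices. Choose greedily a set $I$ of $t$ pairwise non-adjacent vertices, and then a set $S$ of $s$ vertices that contains $I$ and all its neighbours. Embed $H-S-T$ into $G$, where $T\cap S=\emptyset$ and $|T|=t$. Put $I$ on the $t$ unused vertices of $G$, and $(S\setminus I)\cup T$ on the new vertices. Every edge outside $H-S-T$ is then mapped to a set that contains a new vertex.
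\end{proof}

We will find almost universal hypergraphs by a union bound over $H$, so the failure probability has to be below $n^{-\Delta n}$. Campos, Morris, Morris and Riordan~\cite{CMMR} take such a union bound in random graphs, using a container theorem of Campos and Cheng~\cite{CC}. That theorem loses logarithmic factors in the density. The next lemma loses only a factor close to~$1$, at the price of missing some elements. It is related to the fragmentation method of~\cite{ALWZ,FKNP}, and in particular to the second moment treatment of that method in~\cite{MNSZ}. For a function $w$ on a set $X$ and $Y\subseteq X$ we write $w(Y)=\prod_{x\in Y}w(x)$.

\begin{lemma}\label{lem:cover}
Let $\theta,\xi>0$, let $X$ be a finite set with weights $w\colon X\to(0,\ee^{-\theta}]$, and let $A$ be a random member of a family $\cA$ of subsets of $X$ such that
\begin{equation}\label{eq:moment}
\EE\big[1/w(A\cap A_0)\big]\le \ee^{\xi}\qquad\text{for every }A_0\in\cA .
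\end{equation}
Let $W$ contain each $x\in X$ independently with probability $p(x)=\ee^\theta w(x)$. Then for every real $t\ge4\xi/\theta$,
\[
\PP\big(|A_0\setminus W|\ge t\text{ for all }A_0\in\cA\big)\le2\exp\left(-\frac{\theta^2t^2}{32\xi}\right).
\]
\end{lemma}

\begin{proof}
Let $\cB$ be the family of all $U\subseteq X$ with $|A_0\setminus U|\ge t$ for every $A_0\in\cA$. It is closed under taking subsets. Put $R=\lfloor\theta t/(4\xi)\rfloor\ge\theta t/(8\xi)$, and for $Y\subseteq X$ put $\Psi(Y)=\EE_A[1/w(A\cap Y)]\ge1$.

Let $Y=A_1\cup\dots\cup A_R$, where the $A_i$ are independent copies of $A$. We have $1/w(A\cap Y)\le\prod_i1/w(A\cap A_i)$, so conditioning on $A$ and using~\eqref{eq:moment} gives $\EE\Psi(Y)\le \ee^{\xi R}$. By the inequalities of Jensen and Markov, $\ln\Psi(Y)\le2\xi R$ with probability at least $1/2$. From now on we condition $(A_1,\dots,A_R)$ on this event. Let $(A'_1,\dots,A'_R)$ be an independent copy of the conditioned tuple, with union $Y'$. Consider
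\[
Z(W)=\EE_Y\left[\frac{\mathbf 1(Y\subseteq W)\,\mathbf 1(W\setminus Y\in\cB)}{p(Y)}\right].
\]
For fixed $Y$ the two events are independent, and $W\in\cB$ implies the second one. Hence $\EE Z\ge\PP(W\in\cB)$.

If $Y'\subseteq W$ and $W\setminus Y\in\cB$, then each set $A'_i\cap Y=A'_i\setminus(W\setminus Y)$ has at least $t$ elements. Since $\PP_W(Y\cup Y'\subseteq W)=p(Y)p(Y')/p(Y\cap Y')$, we get
\[
\EE Z^2\le\EE\left[\frac{\mathbf 1(|A_i'\cap Y|\ge t\text{ for all }i)}{p(Y\cap Y')}\right]
\le\EE\prod_{i=1}^R\frac{\mathbf 1(|A_i'\cap Y|\ge t)}{p(A'_i\cap Y)}
\le \ee^{-\theta tR}\,\EE\prod_{i=1}^R\frac1{w(A_i'\cap Y)} .
\]
Removing the conditioning on the $A_i'$ costs a factor of at most $2$, so the last expectation is at most $2\,\EE[\Psi(Y)^R]\le2\ee^{2\xi R^2}$. Thus $\PP(W\in\cB)^2\le\EE Z^2\le2\ee^{-\theta tR/2}\le 2\exp(-\theta^2t^2/(16\xi))$.
\end{proof}

Both applications of Lemma~\ref{lem:cover} have the following form. We identify a set $J$ of edges of $H$ with the $r$-graph that it forms on the $v(J)$ vertices it covers. We partition $E(H)$ into connected \emph{parts}. A part with at least two edges is a \emph{block}, and a non-empty connected union of parts is a \emph{cluster}. For a random bijection $\varphi\colon V(H)\to[n]$, each part $P$ is represented by an element $\varphi(P)\in X$. Different parts are represented by different elements, and the weight $w_P$ of $\varphi(P)$ does not depend on $\varphi$. We let $A$ be the set of all $\varphi(P)$, and $\cA$ the set of possible values of $A$. As in Riordan's second moment argument~\cite{Rio}, it suffices to sum over connected overlaps.

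\begin{lemma}\label{lem:clusters}
Suppose that each cluster $J$ is given a number $\pi(J)\ge0$ with the following property. For every $A_0\in\cA$ and all vertex-disjoint clusters $J_1,\dots,J_k$, the probability that $\varphi(P)\in A_0$ for all parts $P$ of these clusters is at most $\prod_i\pi(J_i)$. Then~\eqref{eq:moment} holds whenever
\begin{equation}\label{eq:xi}
\xi\ge\sum_{J}\pi(J)\prod_{P\subseteq J}\left(\frac1{w_P}-1\right),
\end{equation}
where $J$ runs over the clusters and $P$ over the parts.
\end{lemma}

\begin{proof}
Expand $1/w(A\cap A_0)=\prod_P\big(1+\mathbf 1(\varphi(P)\in A_0)(1/w_P-1)\big)$ as a sum over sets of parts, and split the union of each such set into its components. If $y_J$ denotes the summand in~\eqref{eq:xi}, the expectation is at most $\prod_J(1+y_J)\le\exp(\sum_Jy_J)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Throughout this section $\Delta_0\ge100r$ is sufficiently large in terms of $r$. Then $n$ is large as well, and $n^{-r/\Delta}\ge n^{-0.01}$.

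\subsection{The upper bound: planting cliques}

\begin{proposition}\label{prop:large}
If $\Delta_0\le\Delta\le n^{1/500}$, then there is an $n^{0.9}$-almost universal $r$-graph on $n$ vertices with at most $(\Delta^{19}/n)^{r/\Delta}\binom nr$ edges.
\end{proposition}

\begin{proof}
Put $q=(\Delta^{18}/n)^{r/\Delta}$, $Q=n^{3/2}$ and $\theta=1/\Delta$. Let $X$ consist of the $r$-subsets of $[n]$, with weight $q$, and of the ordered $k$-tuples of distinct elements of $[n]$ for $r<k\le\ln n$, with weight $Qn^{-k}$. All weights are at most $\ee^{-\theta}$. Choose $W$ as in Lemma~\ref{lem:cover}. The edges of $G$ are the $r$-sets in $W$ and all $r$-subsets of the tuples in $W$. Then
\[
\EE\, e(G)\le \ee^\theta\left(q\binom nr+Q\ln^{r+1}n\right)\le \ee^{2\theta}q\binom nr .
\]
By Markov's inequality, $e(G)\le \ee^{3\theta}q\binom nr\le(\Delta^{19}/n)^{r/\Delta}\binom nr$ with probability at least $\theta/2$.

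Fix $H\in\FnD$. Give a part $P$ the weight $w_P=q$ if it is a single edge, and $w_P=Qn^{-v(P)}$ if it is a block. Choose a partition of $E(H)$ into connected parts that maximizes the product of the weights. For a cluster $J$ on $v$ vertices let $\mu(J)=n^v\prod_{P\subseteq J}w_P$. We claim that
\begin{equation}\label{eq:mularge}
\mu(J)\ge\max\{Q,\Delta^{18v}\}\ge n^{5/4}\Delta^{3v}.
\end{equation}
Indeed, merging the parts of $J$ into one block cannot increase the product, so $\mu(J)\ge Q$. For a single edge this holds because $n^rq\ge Q$. Splitting $J$ into single edges cannot increase the product either, so $\mu(J)\ge n^vq^{\Delta v/r}=\Delta^{18v}$. The second inequality in~\eqref{eq:mularge} is a weighted geometric mean.

A block $P$ has $\mu(P)=Q$, so it has at most $\ln n$ vertices by~\eqref{eq:mularge}. Different blocks have different vertex sets, since otherwise merging them would increase the product. Fix an order of the vertices of each block. Let $\varphi$ be a uniformly random bijection. Represent a single edge by its image, and a block by the tuple of the images of its vertices.

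Let $A_0\in\cA$ and let $J$ be a cluster on $v$ vertices. At most $n(r!\Delta)^v$ injections $V(J)\to[n]$ send all parts of $J$ into $A_0$. To see this, choose the image of one vertex, and then repeatedly take a part with both a mapped and an unmapped vertex. Its image is one of at most $\Delta$ elements of $A_0$ through a known point, and it can be mapped onto that element in at most $r!$ ways. So Lemma~\ref{lem:clusters} applies with $\pi(J)=n(\ee\,r!\Delta/n)^v$.

Every vertex has fewer than $r\Delta$ neighbours. By the standard bound on the number of connected sets, at most $n(\ee r\Delta)^v$ sets $S$ of size $v$ are vertex sets of clusters. For such a set let $J_S$ be the cluster formed by all parts inside $S$. Then
\[
\sum_{J\colon V(J)=S}\ \prod_{P\subseteq J}\left(\frac1{w_P}-1\right)\le\prod_{P\subseteq J_S}\frac1{w_P}=\frac{n^v}{\mu(J_S)} .
\]
By~\eqref{eq:mularge}, the sum in~\eqref{eq:xi} is at most $n^{3/4}\sum_{v\ge1}(\ee^2r\cdot r!/\Delta)^v\le n^{3/4}$.

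Apply Lemma~\ref{lem:cover} with $\xi=n^{3/4}$ and $t=n^{0.89}$. With probability at least $1-\exp(-n^{1.02})$, there is a bijection $\varphi$ for which fewer than $t$ parts $P$ have $\varphi(P)\notin W$. These parts cover at most $t\ln n\le n^{0.9}$ vertices, and $\varphi$ embeds the rest of $H$ into $G$. Since $n^{\Delta n}\exp(-n^{1.02})<\theta/2$, some outcome $G$ has all the required properties.
\end{proof}

Now let $\Delta_0\le\Delta\le n^{1/1000}$, $t=\lceil n^{0.9}\rceil$ and $s=r\Delta t\le n^{0.91}$. Proposition~\ref{prop:large}, applied on $n-s\ge n/2$ vertices, and Lemma~\ref{lem:hubs} give
\[
u_r(n,\Delta)\le\left(\frac{2\Delta^{19}}n\right)^{r/\Delta}\binom nr+n^{r-0.09}
\le\left(1+\frac1\Delta\right)\left(\frac{2\Delta^{19}}n\right)^{r/\Delta}\binom nr
\le\left(\frac{\Delta^{20}}n\right)^{r/\Delta}\binom nr .
\]

\subsection{The lower bound: counting configurations}\label{sec:config}
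We carry out the counting argument of~\cite{ACKRRS,PP} in the configuration model, keeping track of $\Delta$. Take $\Delta$ \emph{clones} of every element of $[n]$, and add fewer than $r$ extra points so that the total number of points is $N=rm$ for an integer $m$. A \emph{configuration} is a partition of the points into $r$-sets. There are
\[
\Phi=\frac{N!}{m!\,(r!)^m}
\]
configurations. Each clone \emph{projects} to its element of $[n]$, and each extra point to itself. An $r$-set is \emph{degenerate} if it contains an extra point or two clones of one element. The projections of the non-degenerate sets of a configuration, with repetitions ignored, form a member of $\FnD$.

Let $G$ be $\FnD$-universal, with any number of vertices. Given a configuration, embed the corresponding member of $\FnD$ into $G$. Record the multiset of size $m$ that consists of the images in $G$ of the non-degenerate sets and the projections of the degenerate ones. Its elements come from a fixed set of size $e(G)+O(n^{r-1})$. Record also which element of $[n]$ is mapped to each covered vertex of $G$, for which there are at most $n!$ possibilities. These data determine the configuration up to permuting the clones of each element. Therefore $\Phi\le(M^m/m!)\,n!\,(\Delta!)^n$ with $M=e(G)+O(\Delta n^{r-1})$.

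Since $N!\ge n^N(\Delta/\ee)^{\Delta n}$ and $\Delta!\le \ee\sqrt\Delta\,(\Delta/\ee)^\Delta$, we obtain $(r!M)^m\ge n^N(\ee\sqrt\Delta\,n)^{-n}$. As $n/m\le r/\Delta$,
\[
M\ge(\ee\sqrt\Delta\,n)^{-r/\Delta}\binom nr\ge\left(1+\frac1\Delta\right)(\Delta n)^{-r/\Delta}\binom nr .
\]
The term $O(\Delta n^{r-1})$ is smaller than $\Delta^{-1}(\Delta n)^{-r/\Delta}\binom nr$, and Theorem~\ref{thm:large} follows.\qed

\section{Proof of Theorem~\ref{thm:small}}\label{sec:fixed}

In this section $r,\Delta\ge2$ are fixed, $(r,\Delta)\ne(2,2)$, and $\alpha=r-r/\Delta>1$. We prove the following statement, which is also the main step towards Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:fixed}
For every $\eta>0$ and all large $n$ there is an $n^{(3-\alpha)/2+\eta}$-almost universal $r$-graph on $n$ vertices with at most $(1+\eta)(\ee/n)^{r/\Delta}\binom nr$ edges.
\end{proposition}

If $\alpha>3$ and $\eta$ is small, then $n^{(3-\alpha)/2+\eta}<1$, so this $r$-graph is universal. Hence Proposition~\ref{prop:fixed} implies Theorem~\ref{thm:small}.

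In Section~\ref{sec:large} we lost a factor $\Delta^{O(1)}$ per vertex when counting clusters and their embeddings. Now we may lose only a factor close to $1$. Fix $0<\eps<1/4$, small in terms of $\eta$ and $r$, let $n$ be large, and put
\[
\Lambda=\ee^{1+5\eps},\quad q=(\Lambda/n)^{r/\Delta},\quad Q=n^{\alpha-\eps},\quad g=\lceil(\ln\ln n)^2\rceil,\quad K=\big\lceil \ee^{\sqrt{\ln n}}\big\rceil .
\]
Note that $K^{g}=n^{o(1)}$ and $\exp(g^6)=K^{o(1)}$. We fix $H\in\FnD$ on $n$ vertices. All estimates will be uniform in $H$.

\subsection{Short cycles and automorphisms}
The \emph{incidence graph} of an $r$-graph is the bipartite graph that joins each edge to its vertices. A \emph{short cycle} is a set of $\ell\le g$ edges that are the edge nodes of a cycle of length $2\ell$ in the incidence graph. It covers at most $(r-1)\ell$ vertices.

Take a maximal family $\cN$ of vertex-disjoint connected subhypergraphs of $H$, each of which has between $g^2$ and $2g^2$ vertices and contains a short cycle. Select one short cycle in each, and let $\cC$ be the family of selected cycles. These cover at most $rn/g=o(n)$ vertices. For $J\subseteq E(H)$ let $c(J)$ be the number of members of $\cC$ contained in $J$, and put
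\[
\partial(J)=\sum_{x\in V(J)}(\Delta-\deg_J(x))=\Delta v(J)-r\,e(J),\qquad h(J)=\partial(J)+c(J)+1 .
\]
If a connected subhypergraph meets $V(J)$ but is not contained in $J$, then one of its vertices in $V(J)$ has degree less than $\Delta$ in $J$. Consequently,
\begin{equation}\label{eq:cut}
\text{at most $\partial(J)$ members of $\cC$ meet $V(J)$ without being contained in $J$,}
\end{equation}
and the same is true for $\cN$.

\begin{lemma}\label{lem:structure}
Let $J\subseteq E(H)$ be connected, with $v=v(J)$ and $h=h(J)$.
\begin{enumerate}
\item[(a)] If $v\le\ln^2n$, then $v\le g^6h$.
\item[(b)] $|\Aut(J)|\le v\exp(\eps v+g^6h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0$ consist of the vertices of $J$ that have degree less than $\Delta$ in $J$ or belong to a member of $\cN$. At most $\partial(J)+c(J)$ members of $\cN$ meet $V(J)$, so $|D_0|\le3g^2h$. The $r$-graph $J-D_0$ has at most $1+r\Delta|D_0|$ components, counting isolated vertices. A component with at least $g^2$ vertices contains no short cycle, since otherwise we could grow this cycle edge by edge into a new member of $\cN$. Add the vertices of all smaller components to $D_0$ and call the result $D$. Then $|D|\le g^5h$, all vertices of $U=V(J)\setminus D$ have degree $\Delta$ in $J$, and $J[U]$ has no short cycle.

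(a) Let $m=e(J[U])$. The incidence graph of $J[U]$ has $O(\ln^2n)$ nodes and no cycle of length at most $2g$. Let $B_i$ be the ball of radius $i$ around one of its nodes, and take the least $i$ with $|B_{i+1}|\le1.1|B_i|$. Then $i=O(\ln\ln n)$, so $B_{i+1}$ induces a tree, and deleting $B_i$ removes at most $1.1|B_i|$ edges. Repeating this until no node is left shows that $rm\le1.1(|U|+m)$. As $(r,\Delta)\neq(2,2)$, it follows that
\[
\Delta|U|-r\Delta|D|\le rm\le\frac{1.1r}{r-1.1}|U|\le(\Delta-0.2)|U| .
\]
Thus $|U|\le5r\Delta|D|$, which gives (a).

(b) Let $\delta>0$ be a small constant, and let the integer $\rho$ be large in terms of $\delta$. For adjacent vertices $x,y$ of $J$, let $L(x,y)$ be the set of vertices whose distances in $J$ from $x$ and $y$ are $\rho$ and $\rho-1$, respectively. All but $O(|D|)$ vertices $x$ have distance more than $\rho$ from $D$. For these, the sets $L(x,y)$ are pairwise disjoint and have size $((r-1)(\Delta-1))^{\rho-1}\ge2^{\rho-1}$.

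Let $S$ contain each vertex of $J$ independently with probability $\delta$. Call $x$ \emph{rigid} if the numbers $|L(x,y)\cap S|$ are different for different neighbours $y$. If $x$ is as above, these numbers are independent binomial variables of large variance, so $x$ is rigid with probability at least $1-\delta$. By Markov's inequality we can fix $S$ such that $|S|\le3\delta v$ and at most $3\delta v+O(|D|)$ vertices are not rigid.

Consider an automorphism that preserves $S$. Once the image of $x$ is known, there are at most $(r\Delta)!$ ways to map the neighbours of $x$, and at most one way if $x$ is rigid. Since $J$ is connected, the stabilizer of $S$ has at most $v\,((r\Delta)!)^{3\delta v+O(|D|)}$ elements. The orbit of $S$ has at most $\binom v{|S|}\le(\ee/(3\delta))^{3\delta v}$ elements. For small $\delta$ the product is at most $v\exp(\eps v+g^6h)$.
\end{proof}

\begin{lemma}\label{lem:count}
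The number of connected $J\subseteq E(H)$ with $v(J)=v$ and $\partial(J)=j$ is at most $N(v,j):=n(\Delta/\eps)^j\ee^{\eps v}$.
\end{lemma}

\begin{proof}
Start at a vertex of $J$. Following a fixed rule, ask for each edge of $H$ at a discovered vertex whether it belongs to $J$, and if it does, discover its vertices. There are at most $\Delta v$ questions and at most $j$ negative answers. So the number of $J$ is at most $n\sum_{i\le j}\binom{\Delta v}{i}\le n(\Delta/\eps)^j(1+\eps/\Delta)^{\Delta v}$.
\end{proof}

In particular, the number $\emb(J)$ of embeddings of such a $J$ into $H$ is at most $N(v,j)|\Aut(J)|$.

\subsection{A decomposition}
Consider a partition of $E(H)$ into connected parts. Put $a_P=q$ if the part $P$ is a single edge, and $a_P=Qn^{-v(P)}$ if it is a block. Call a member of $\cC$ \emph{intact} if each of its edges is a part, and let $i(J)$ be the number of intact cycles contained in $J$. We choose the partition to maximize $K^{i(H)/2}\prod_Pa_P$. For a cluster $J$ put
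\[
\mu(J)=n^{v(J)}K^{i(J)/2}\prod_{P\subseteq J}a_P .
\]

\begin{lemma}\label{lem:mu}
Every cluster $J$, with $v=v(J)$, $j=\partial(J)$ and $h=h(J)$, satisfies
\begin{equation}\label{eq:mu}
\mu(J)\ge QK^{-j/2}\qquad\text{and}\qquad\mu(J)\ge\Lambda^vn^{j/(2\Delta)}K^{(h-1)/2}.
\end{equation}
Every block has at most $k_0:=(\ln n)^{2/3}$ vertices.
\end{lemma}

\begin{proof}
If $J$ is a single edge, then $\mu(J)=n^rq\ge Q$. Otherwise merge the parts of $J$ into one block. By~\eqref{eq:cut}, at most $i(J)+j$ cycles cease to be intact, so maximality gives the first bound. If we split $J$ into single edges instead, then all $c(J)$ selected cycles in $J$ are intact afterwards, and no intact cycle is lost. Hence
\[
\mu(J)\ge n^vq^{e(J)}K^{c(J)/2}=\Lambda^v(n/\Lambda)^{j/\Delta}K^{c(J)/2},
\]
which implies the second bound. A block $P$ has $\mu(P)=Q$. The second bound then gives $v(P)=O(\ln n)$ and $h(P)=O(\sqrt{\ln n})$, so $v(P)\le g^6h(P)\le k_0$ by Lemma~\ref{lem:structure}(a).
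\end{proof}

\subsection{The construction}
Split $[n]$ into $K$ \emph{cells} whose sizes differ by at most one. Let $X$ be the disjoint union of the following weighted sets, none of which depends on $H$.
\begin{itemize}
\item $X_1$ consists of the $r$-subsets of $[n]$, with weight $q$.
\item $X_2$ consists of a second copy of each $r$-set that lies inside a cell, with weight $qK^{r-1}/\ln n$.
\item $X_3$ consists of the non-empty $P\subseteq\binom{[n]}r$ with $v(P)\le k_0$ and maximum degree at most $\Delta$, with weight $Qn^{-v(P)}$.
\end{itemize}
All weights are $o(1)$. Choose $W$ as in Lemma~\ref{lem:cover} with $\theta=\eps$. Let $G$ consist of the $r$-sets in $W\cap(X_1\cup X_2)$ and of all edges of the members of $W\cap X_3$.

In expectation, $X_2$ contributes $O(qn^r/\ln n)$ edges, and $X_3$ contributes $O(Q\sum_{k\le k_0}k^{\Delta k+1})=Qn^{o(1)}$ edges. Both quantities are $o(qn^r)$. By Markov's inequality, with probability bounded away from zero,
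\begin{equation}\label{eq:edges}
e(G)\le \ee^{2\eps}q\binom nr\le(1+\eta)\left(\frac{\ee}n\right)^{r/\Delta}\binom nr .
\end{equation}

\subsection{The embedding}
We define the random bijection $\varphi$ by first placing the intact cycles, one after another. A cell is \emph{available} if fewer than $n/(2K)$ of its points have been used. The cycles cover $o(n)$ vertices, so at least $K/2$ cells are always available. For each intact cycle choose an available cell uniformly at random, and then a uniformly random injection of its vertices into the unused points of that cell. Finally, map the remaining $(1-o(1))n$ vertices to the unused points by a uniformly random bijection.

Given all earlier choices, $k\ge1$ specified vertices of an intact cycle receive prescribed images with probability at most $(2/K)(3K/n)^k$. In the final step, $k$ specified vertices do so with probability at most $(\ee^{1+\eps}/n)^k$. Hence for every $S\subseteq V(H)$ and every $\psi\colon S\to[n]$,
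\begin{equation}\label{eq:spread}
\PP(\varphi|_S=\psi)\le\left(\frac{\ee^{1+\eps}}n\right)^{|S|}\prod_C\frac2K(2K)^{|V(C)\cap S|},
\end{equation}
where $C$ runs over the intact cycles that meet $S$.

Represent a block by its image in $X_3$, an edge of an intact cycle by its image in $X_2$, and any other part by its image in $X_1$.

\begin{lemma}\label{lem:second}
With these choices, \eqref{eq:moment} holds with $\xi=n^{2-\alpha+2r\eps}$.
\end{lemma}

\begin{proof}
Let $A_0$ come from the bijection $\varphi_0$. If $\varphi$ sends all parts of a cluster $J$ into $A_0$, then $\varphi_0^{-1}\circ\varphi$ embeds $J$ into $H$. Apply~\eqref{eq:spread} to the vertex set of a union of vertex-disjoint clusters. An intact cycle that meets this set is either contained in one of the clusters, or is counted in~\eqref{eq:cut} for at least one of them. In the latter case we bound its factor by $(2K)^{rg}$. So Lemma~\ref{lem:clusters} applies with
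\[
\pi(J)=\emb(J)\left(\frac{\ee^{1+\eps}}n\right)^{v(J)}(2K)^{rg\,\partial(J)}\prod_{C\subseteq J\text{ intact}}\frac2K(2K)^{(r-1)e(C)} .
\]
We have $w_P\ge a_P$ for all parts, and $w_P=a_PK^{r-1}/\ln n$ for the edges of intact cycles. Moreover $(2/K)(2^{r-1}\ln n)^g\le K^{-1/2}$. Writing $v=v(J)$, $j=\partial(J)$ and $h=h(J)$, we obtain
\[
\frac{\pi(J)}{\prod_{P\subseteq J}w_P}\le\frac{\emb(J)\,\ee^{(1+\eps)v}(2K)^{rgj}}{\mu(J)} .
\]
Put $\kappa=(\Delta/\eps)^2(2K)^{rg}=n^{o(1)}$. By Lemmas~\ref{lem:structure}(b) and~\ref{lem:count}, the clusters with given $v$ and $j$ contribute at most $n^2v\max_J\Gamma(J)$ to the sum in~\eqref{eq:xi}, where the maximum is over these clusters and
\[
\Gamma(J)=\frac{\exp\big((1+4\eps)v+g^6h\big)\,\kappa^j}{\mu(J)} .
\]

If $v>\ln^2n$, we use the second bound in~\eqref{eq:mu} and get
\[
\Gamma(J)\le K^{1/2}\ee^{-\eps v}\big(\ee^{g^6}K^{-1/2}\big)^h\big(\kappa n^{-1/(2\Delta)}\big)^j\le K\ee^{-\eps v}2^{-j}.
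\]
If $v\le\ln^2n$, then $v\le g^6h$ by Lemma~\ref{lem:structure}(a). The geometric mean of the two bounds in~\eqref{eq:mu}, with exponents $1-\eps$ and $\eps$, gives
\[
\Gamma(J)\le K^{\eps/2}Q^{\eps-1}\big(\ee^{3g^6}K^{-\eps/2}\big)^h\big(\kappa K^{1/2}n^{-\eps/(2\Delta)}\big)^j\le KQ^{\eps-1}2^{-j}.
\]
So the sum in~\eqref{eq:xi} is at most $2n^2K\big(n^2\ee^{-\eps\ln^2n}+Q^{\eps-1}\ln^4n\big)$. Since $Q^{1-\eps}\ge n^{\alpha-(r+1)\eps}$, this is at most $n^{2-\alpha+2r\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $\xi$ be as in Lemma~\ref{lem:second} and $t=n^{(3-\alpha)/2+2r\eps}$. Then $t/\xi=n^{(\alpha-1)/2}\to\infty$ and $t^2/\xi=n^{1+2r\eps}$. By Lemma~\ref{lem:cover} and a union bound over the at most $n^{\Delta n}$ choices of $H$, with probability $1-o(1)$ every $H$ has a bijection $\varphi$ for which fewer than $t$ parts $P$ have $\varphi(P)\notin W$. These parts cover at most $k_0t\le n^{(3-\alpha)/2+\eta}$ vertices, and $\varphi$ embeds the rest of $H$ into $G$. Some outcome also satisfies~\eqref{eq:edges}.
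\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By passing to subsequences we may assume that $\Delta\to\infty$ or that $\Delta$ is constant. In the first case $\Delta^{1/\Delta}\to1$, so Theorem~\ref{thm:large} gives the result for $\Delta\le n^{1/1000}$. For larger $\Delta$, monotonicity in $\Delta$ gives $u_r(n,\Delta)=(1-o(1))\binom nr$, as required.

From now on $\Delta\ge\max\{r+1,4\}$ is fixed. For all but four pairs $(r,\Delta)$, the upper bound will follow directly from Proposition~\ref{prop:fixed} and Lemma~\ref{lem:hubs}. For those four pairs too many vertices are missing, and we first reduce their number.

\subsection{Reducing the number of missing vertices}
For $x\in S\subseteq V(H)$, call an edge $f$ of $H$ \emph{lonely} at $x$ if $f\cap S=\{x\}$. Call $S$ \emph{closed} if at most $\Delta-2$ edges are lonely at each of its vertices. A union of closed sets is closed.

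\begin{lemma}\label{lem:closed}
There is $\ell=O(\ln n)$ with the following property. If $H\in\FnD$ and the vertices of $I\subseteq V(H)$ have pairwise distance at least $3$, then every vertex $x\notin I$ lies in a closed set of at most $\ell$ vertices that avoids $I$.
\end{lemma}

\begin{proof}
Delete $I$ from the incidence graph of $H$. If $r=2$, delete also the edge nodes that were adjacent to $I$. In the resulting graph $F$, every edge node has degree at least $2$, and every vertex node has lost at most one neighbour. Call a vertex node \emph{small} if its degree in $F$ is at most $2$. Its degree in $H$ is then at most $3$.

Let $L=2\lceil\log_2n\rceil+4$. For each neighbour $f$ of $x$ in $F$, consider the non-backtracking walks of length at most $L$ that begin with the step from $x$ to $f$. If one of them ends in a small node, select it. Otherwise the walks branch at every vertex node after the start, so more than $n$ of them have length $L$, and two of these end in the same node. Remove their common final steps, so that they reach the same node along different edges, and select both.

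In the union of the selected walks, every node other than $x$ has degree at least $2$, or is small and has degree $1$. Let $S$ consist of $x$ and the vertex nodes of this union. No edge node of the union is lonely. So at most one edge is lonely at $x$, at most $2\le\Delta-2$ edges are lonely at a small vertex, and at most $\Delta-2$ at any other vertex of $S$. Finally, $|S|\le2\Delta L+1$.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $n$ be large, $t\ge1$, $t\ln^3n\le s\le n/2$ and $p_1,p_2\in(0,1]$. Put $t'=p_1^{2-\Delta}p_2^{-\Delta}\ln^2n$. If $G$ is $t$-almost universal on $n-s$ vertices, then there is a $t'$-almost universal $r$-graph $G'$ on $n$ vertices with
\[
e(G')\le e(G)+2p_1sn^{r-1}+2p_2s^2n^{r-2}.
\]
\end{lemma}

\begin{proof}
Let $V=V(G)$ and add a set $B$ of $s$ new vertices. Independently, add each $r$-set with exactly one vertex in $B$ with probability $p_1$, and each $r$-set with at least two vertices in $B$ with probability $p_2$. The bound on $e(G')$ holds with probability at least $1/2$.

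A \emph{list} is a family of at most $\Delta$ subsets of $V\cup B$ of size $r-1$, at most $\Delta-2$ of which lie inside $V$. A vertex \emph{fits} the list if it forms an edge with each of these subsets. Put $k=\lceil t'/(r\Delta)^2\rceil$. Take $k$ lists that cover pairwise disjoint vertex sets, and $k$ vertices of $B$ that they do not cover. The probability that none of these vertices fits any of these lists is at most
\[
\exp(-k^2p_1^{\Delta-2}p_2^\Delta)\le\exp\big(-k\ln^2n/(r\Delta)^2\big).
\]
There are $n^{O(k)}$ choices. So we can fix $G'$ with the stated number of edges such that, for every choice, some vertex fits some list.

Let $H\in\FnD$ have $n$ vertices, and let $\ell$ be as in Lemma~\ref{lem:closed}. Choose a set $I$ of $\lceil(t+1)\ell\rceil$ vertices at pairwise distance at least $3$. By Lemma~\ref{lem:closed}, the neighbours of $I$ lie in a closed set of size $O(t\ln^2n)=o(s)$ that avoids $I$. Adding further sets from that lemma, we enlarge it to a closed set $S_0$ that avoids $I$ and satisfies $s-|I|\le|S_0|\le s-|I|+\ell$.

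The $r$-graph $H-S_0-I$ has at most $n-s$ vertices, so it embeds into $G$ after deleting a set $T$ of at most $t$ of its vertices. Enlarge $S_0$ to a closed set $S_1\supseteq T$ that avoids $I$ and has $|S_1|\le|S_0|+t\ell\le s$. Add $s-|S_1|\le|I|$ vertices of $I$ to $S_1$. All their neighbours lie in $S_1$, so the resulting set $S$ is closed, and $|S|=s$. The other vertices of $I$ are isolated in $H-S$. We keep the embedding of $H-S_1-I$ and put them on the unused vertices of $V$. This embeds $H-S$ into $G$.

Extend this embedding into $G'$ by mapping vertices of $S$ to unused vertices of $B$, one at a time, for as long as possible. Suppose that more than $t'$ vertices remain. Choose $k$ of them at pairwise distance at least $3$, and $k$ unused vertices of $B$. To each chosen $x\in S$ assign the images of the sets $f\setminus\{x\}$, where $f$ runs over the edges at $x$ whose other vertices are all embedded. These images form a list, because an image inside $V$ comes from a lonely edge. Different lists cover disjoint sets. So one of the chosen vertices of $B$ fits one of the lists, and the embedding can be extended, a contradiction.
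\end{proof}

\subsection{The upper bound}
Let $\beta=1-r/\Delta>0$, so that $\alpha=r-1+\beta$. Call $\tau\ge0$ \emph{attainable} if, for every $\eta>0$ and all large $n$, there is an $n^{\tau+\eta}$-almost universal $r$-graph on $n$ vertices with at most $(1+\eta)(\ee/n)^{r/\Delta}\binom nr$ edges. It suffices to find an attainable $\tau<\beta$, because then Lemma~\ref{lem:hubs} adds only $O(n^{r-1+\tau+\eta})=o(n^\alpha)$ edges for small $\eta$.

By Proposition~\ref{prop:fixed}, $\tau_0=\max\{0,(3-\alpha)/2\}$ is attainable. It equals $0$ for $r\ge4$, it equals $3/(2\Delta)$ for $r=3$, and it equals $1/2+1/\Delta$ for $r=2$. Hence $\tau_0<\beta$ unless $(r,\Delta)$ is $(3,4)$, $(2,4)$, $(2,5)$ or $(2,6)$.

If $\tau$ is attainable and $\beta\le\tau\le(1+\beta)/2$, then $(\Delta-2)(\tau-\beta)$ is attainable. Indeed, for small $\eta$ apply Lemma~\ref{lem:repair} with
\[
t=n^{\tau+\eta},\qquad s=\lceil n^{\tau+2\eta}\rceil,\qquad p_1=n^{\beta-\tau-3\eta},\qquad p_2=n^{-5\eta}.
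\]
This adds $O(n^{\alpha-\eta})$ edges and gives $t'\le n^{(\Delta-2)(\tau-\beta)+O(\eta)}$. Starting from $\tau_0$, at most two such steps lead below $\beta$:
\[
\begin{array}{c|c|l}
(r,\Delta)&\beta&\text{attainable values}\\ \hline
(3,4)&1/4&3/8,\ \ 1/4,\ \ 0\\
(2,4)&1/2&3/4,\ \ 1/2,\ \ 0\\
(2,5)&3/5&7/10,\ \ 3/10\\
(2,6)&2/3&2/3,\ \ 0
\end{array}
\]
This proves the upper bound.

\subsection{The lower bound}
Here we need only that $\Delta>r$. Fix $0<\eta<1$, and suppose that for some large $n$ there is an $\FnD$-universal $r$-graph $G$ on $[n]$ with at most $(1-\eta)(\ee/n)^{r/\Delta}\binom nr$ edges. We use the $N=rm$ points and the $\Phi$ configurations of Section~\ref{sec:config}. Let $\widehat G$ be the $r$-graph on these points whose edges are the degenerate sets and the sets that project to edges of $G$. By universality, every configuration is carried to a perfect matching of $\widehat G$ by some permutation of $[n]$, acting on the clones. So $\widehat G$ has at least $\Phi/n!$ perfect matchings, and by Stirling's formula
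\begin{equation}\label{eq:many}
\frac\Phi{n!}=\left((1+o(1))\left(\frac{\ee}n\right)^{r/\Delta}\frac{N^{r-1}}{(r-1)!\,\ee^{r-1}}\right)^m .
\end{equation}
There are $O(n^{r-1})=o(n^{r-r/\Delta})$ degenerate sets. Hence the average degree of $\widehat G$ is at most
\[
d=\left(1-\frac\eta2\right)\left(\frac{\ee}n\right)^{r/\Delta}\frac{N^{r-1}}{(r-1)!} .
\]

We bound the number of perfect matchings from above by the entropy argument of Radhakrishnan~\cite{Rad}, in the form that Luria~\cite{Lur} gave for hypergraphs. Let $\cM$ be a uniformly random perfect matching of $\widehat G$. Give the points independent uniform labels in $[0,1]$, visit them in decreasing order of labels, and reveal the edge of $\cM$ at each. A point $x$ contributes to the entropy only if it has the largest label in its edge of $\cM$. In that case it contributes at most the logarithm of the number of edges at $x$ that avoid all edges revealed so far.

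Fix $\cM$ and the label $z$ of $x$. Then $x$ has the largest label in its edge with probability $z^{r-1}$. All but at most $b=O(N^{r-2})$ edges at $x$ meet $r$ different edges of $\cM$, and each of these avoids the revealed edges with conditional probability $z^{r(r-1)}$. By the chain rule and two applications of Jensen's inequality, the entropy of $\cM$ is at most
\[
\sum_x\int_0^1z^{r-1}\ln\big(\deg_{\widehat G}(x)\,z^{r(r-1)}+b\big)\,dz\le N\int_0^1z^{r-1}\ln\big(d\cdot z^{r(r-1)}+b\big)\,dz .
\]
Since $\Delta>r$, we have $b/d\to0$, so the right-hand side is $m(\ln d-(r-1)+o(1))$. Thus $\widehat G$ has at most $((1+o(1))d/\ee^{r-1})^m$ perfect matchings. This contradicts~\eqref{eq:many} and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The remaining degrees}
For $(r,\Delta)=(2,3)$ the lower bound above holds. Proposition~\ref{prop:fixed} matches it with a graph that embeds all but $n^{5/6+o(1)}$ vertices of every $H$, but our argument does not recover that many missing vertices. For $\Delta\le r$ the proof of the lower bound breaks down, because a constant proportion of the edges at a vertex may then share a second vertex. We do not claim that Theorem~\ref{thm:small} is sharp in that range.

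\begin{problem}
Determine $u_r(n,\Delta)$ asymptotically for $r\ge3$ and $2\le\Delta\le r$, and for $(r,\Delta)=(2,3)$.
\end{problem}

\end{document}
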